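\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\YD}{{}^{\kk G}_{\kk G}\mathcal{YD}^{\Phi}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Diagonality of Finite-Dimensional Nichols Algebras]
{On the Diagonality of Finite-Dimensional Twisted Nichols Algebras over Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M15}
\keywords{Nichols algebra, coquasi-Hopf algebra, pointed tensor category}

\begin{abstract}
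We give a short elementary proof of a theorem of Huang, Liu, Yang and Ye: a twisted
Yetter-Drinfeld module over a finite abelian group is of diagonal type if its support generates
the group and its Nichols algebra is finite dimensional. No root systems, reflections or
classification results are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{HLYY2}, on which the classification of
finite-dimensional coradically graded pointed coquasi-Hopf algebras over abelian groups rests.
The ground field $\kk$ is algebraically closed of characteristic zero, $G$ is a finite abelian
group, and $\Phi$ is a normalized $3$-cocycle on $G$.

The classification problem leads to the Nichols algebras $B(V)$ in the twisted Yetter-Drinfeld
category $\YD$. One says that $V$ and $B(V)$ are of \emph{diagonal type} when $V$ is a direct
sum of $1$-dimensional objects. This case was settled in \cite{HLYY1}, see also \cite{AG}. Simple
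nondiagonal objects and groups of odd order were treated in \cite{HYZ}. The following theorem
disposes of what remains. In it $G_V$ denotes the \emph{support group} of $V$, generated by
the elements $g\in G$ with $V_g\neq0$.

\begin{theorem}[{\cite[Theorem 0.1]{HLYY2}}]\label{main}
If $V\in\YD$ is not of diagonal type and $G_V=G$, then $\dim B(V)=\infty$.
\end{theorem}

The proof in \cite{HLYY2} has two parts. The first uses normal forms of $3$-cocycles, twisting
over larger groups and Heckenberger's classification of arithmetic root systems \cite{H2} to
reduce to certain sums of three $2$-dimensional objects. The second
\cite[Proposition 4.1]{HLYY2} handles these sums by a long computation of coproducts. Li and Liu
found two alternatives to the second part. One passes to the dihedral group of order $8$ by a
categorical Morita equivalence \cite{LL1}. The other develops reflections and Cartan graphs over
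coquasi-Hopf algebras \cite{LL2}, see also \cite{LL3}.

Our proof replaces both parts and needs none of these tools. We look only at the double braiding
$M_{X,Y}=c_{Y,X}c_{X,Y}$. A counterexample would contain simple objects $X,Y,Z$ on whose degrees
the alternation of $\Phi$ is nontrivial. By comparing eigenvalues we find that $M_{X,Z}$ and
$M_{Y,Z}$ give anticommuting involutions of $X\otimes Y\otimes Z$. The same argument shows that
their product $M_{X\otimes Y,Z}$ is an involution on a nonzero subspace. But a product of two
anticommuting involutions has square $-\id$. The only facts about Nichols algebras that this proof
quotes are their standard descriptions by quantum symmetrizers and quantum shuffles.

Several ingredients come from earlier work, although we prove them here. The passage to three
simple summands is taken from \cite{HLYY2}, and the conditions on structure constants in
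\cite[Proposition 4.6]{HLYY2} amount to a special case of our Proposition \ref{rank2}.
Lemma \ref{subquotient} is a simple form of the subquotient construction of
Andruskiewitsch, Angiono and Heckenberger \cite[Section 3.3]{AAH}, which builds on \cite{GH}.
Proposition \ref{rank1} is known, see \cite{Gr,H1} and \cite[Proposition 3.18]{HYZ}. What we add
is the direct deduction of Proposition \ref{rank2} from rank one, and the argument with
involutions in Proposition \ref{rank3}.

Section 2 fixes the notation and provides the reduction lemma. Theorem \ref{main} is proved in
Section 3, with the rank one statement postponed to Section 4. Section 5 recalls the application
to coquasi-Hopf algebras.

\section{Preliminaries}

Our conventions for the category $\YD$ are those of \cite{HLYY1,HLYY2}.

\subsection{Twisted Yetter-Drinfeld modules}
Each $g\in G$ determines a $2$-cocycle
\[
\widetilde\Phi_g(s,t)=\frac{\Phi(g,s,t)\Phi(s,t,g)}{\Phi(s,g,t)}
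\]
on $G$. An object of $\YD$ is a graded space $V=\bigoplus_{g\in G}V_g$ together with a
$\widetilde\Phi_g$-projective representation of $G$ on each $V_g$. We say that an object $X$ has
\emph{degree} $f$ if $X=X_f$, and we write $s_X$ for the operator by which $s\in G$ acts on $X$.
Every simple object is finite dimensional and has a degree.

Let $X,Y,Z$ have degrees $f,g,h$. By definition, for $s,t\in G$,
\begin{equation}\label{action}
s_X\,t_X=\widetilde\Phi_f(s,t)\,(st)_X,\qquad
s_{X\otimes Y}=\widetilde\Phi_s(f,g)\;s_X\otimes s_Y .
\end{equation}
In particular $(s_X)^{|G|}$ is a nonzero scalar, so $s_X$ is invertible and diagonalizable.
The associativity constraint $(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ is the scalar
$\Phi(f,g,h)^{-1}$, and the braiding is $c_{X,Y}(x\otimes y)=f_Y(y)\otimes x$. Hence the double
braiding is the diagonalizable automorphism
\begin{equation}\label{double}
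M_{X,Y}:=c_{Y,X}c_{X,Y}=g_X\otimes f_Y
\end{equation}
of the object $X\otimes Y$. We shall use the well-known alternation of $\Phi$,
\begin{equation}\label{psi}
\psi(g_1,g_2,g_3):=\frac{\widetilde\Phi_{g_1}(g_2,g_3)}{\widetilde\Phi_{g_1}(g_3,g_2)}
=\prod_{\sigma\in S_3}\Phi(g_{\sigma(1)},g_{\sigma(2)},g_{\sigma(3)})^{\sgn\sigma}.
\end{equation}

\begin{lemma}\label{alternating}
\begin{itemize}
\item[(1)] The map $\psi$ is multiplicative in each argument, is inverted by exchanging two
arguments, and equals $1$ if two arguments coincide.
\item[(2)] If $X$ has degree $f$, then $s_Xt_X=\psi(f,s,t)\,t_Xs_X$ for all $s,t\in G$.
If moreover $X$ is simple, then $f_X$ is a scalar.
\end{itemize}
\end{lemma}

\begin{proof}
The last two claims of (1) are read off from the product in \eqref{psi}. The map
$\psi(g_1,-,-)$ is the commutator pairing of a $2$-cocycle on an abelian group, hence a
bicharacter. Multiplicativity in $g_1$ follows by exchanging arguments. The relation in (2)
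follows from \eqref{action}. It shows that $f_X$ commutes with every $t_X$, so Schur's lemma
applies.
\end{proof}

\subsection{Nichols algebras}\label{nichols}
The tensor algebra $T(V)$ of $V\in\YD$ is a graded Hopf algebra in $\YD$ in which $V$ is
primitive. The Nichols algebra is $B(V)=T(V)/I(V)$, where $I(V)$ is the largest graded biideal
(equivalently, graded Hopf ideal) in $\bigoplus_{n\ge2}V^{\otimes n}$. As in any braided category
of this kind, $I(V)\cap V^{\otimes n}$ is the kernel of the \emph{quantum symmetrizer}, that is,
of the sum of the $n!$ positive permutation braids acting on $V^{\otimes n}$; see \cite{Sch,HS}.

This description has two immediate consequences. If $U\subset V$ is a subobject, then
$B(U)\subset B(V)$. Every grading of $V$ by subobjects extends to a bialgebra grading of $B(V)$.

\subsection{Reduction}
Let $R=\bigoplus_{n\in\N,\,k\in\Z}R^n_k$ be a bialgebra in $\YD$ which is graded, as a
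bialgebra, by subobjects $R^n_k$. We call $n$ the \emph{height} and $k$ the \emph{weight}, and
put $R_k=\bigoplus_nR^n_k$.

\begin{lemma}\label{subquotient}
Let $d>0$, and let $P\subset R^d_0$ be a subobject such that
\begin{equation}\label{primitive}
\Delta(p)\in p\otimes1+1\otimes p+\bigoplus_{k>0}R_k\otimes R_{-k}\qquad\text{for all }p\in P.
\end{equation}
If $R$ is finite dimensional, then so is $B(P)$.
\end{lemma}

\begin{proof}
The space $E=\bigoplus_{k\ge0}R_k\otimes R_{-k}$ is a subalgebra of the braided tensor product
$R\otimes R$, and its summands with $k>0$ form an ideal of $E$. So the projection
$\pi\colon E\to R_0\otimes R_0$ is an algebra morphism. Let $\varphi\colon T(P)\to R_0$ be the
algebra morphism extending the inclusion of $P$. By \eqref{primitive}, $\Delta\varphi$ takes
values in $E$, and
\[
\pi\Delta\varphi=(\varphi\otimes\varphi)\Delta_{T(P)},
\]
since both sides are algebra morphisms and they agree on $P$. The ideal $\ker\varphi$ is graded,
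because $\varphi(P^{\otimes n})\subset R^{nd}_0$, and it meets $\kk\oplus P$ trivially. By the
displayed identity it is a biideal. Thus $\ker\varphi\subset I(P)$, and $B(P)$ is a quotient of
the image of $\varphi$.
\end{proof}

We apply this to braided commutators, using the familiar formula for their coproduct.

\begin{corollary}\label{fusion}
Let $X,Y,Z\in\YD$, possibly with $Z=0$, and let $P\subset X\otimes Y$ be the eigenspace of
$M_{X,Y}$ for an eigenvalue $\mu\neq1$. If $B(X\oplus Y\oplus Z)$ is finite dimensional, then so
is $B(P\oplus Z)$.
\end{corollary}

\begin{proof}
Put $V=X\oplus Y\oplus Z$ and $R=B(V)$, with multiplication $m$. Give $X,Y,Z$ the heights
$1,1,2$ and the weights $1,-1,0$. For $t\in V\otimes V$ we have
$\Delta(m(t))=m(t)\otimes1+1\otimes m(t)+(\id+c)(t)$, where $c=c_{V,V}$. Hence the morphism
$j=m\circ(\id-c)\colon P\to R$ satisfies
\[
\Delta(j(t))=j(t)\otimes1+1\otimes j(t)+(1-\mu)\,t,\qquad t\in P\subset R_1\otimes R_{-1}.
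\]
As $\mu\ne1$, this shows that $j$ is injective. Also $j(P)\cap Z=0$, since $j(P)$ is quadratic
in $V$. The subobject $j(P)\oplus Z\cong P\oplus Z$ of $R^2_0$ satisfies \eqref{primitive}, so
Lemma \ref{subquotient} applies.
\end{proof}

\section{Finite-dimensional Nichols algebras}

We prove Theorem \ref{main} in the form of \cite[Theorem 3.1]{HLYY2}, where $G_V$ is arbitrary.
A \emph{standard basis} of $V$ is a basis of homogeneous common eigenvectors of the elements
of $G_V$.

\begin{theorem}\label{standard}
Let $V\in\YD$ with $\dim B(V)<\infty$. Then $\psi$ is trivial on $G_V\times G_V\times G_V$, and
$V$ has a standard basis.
\end{theorem}

\subsection{Nichols algebras of ranks $1$ and $2$}
We start from the following known fact. A direct proof, independent of the present section, is
given in Section 4.

\begin{proposition}\label{rank1}
Let $P\in\YD$ have degree $g$, and suppose that $g_P$ is a scalar $q$. If $\dim P\ge2$ and
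$\dim B(P)<\infty$, then either $q=-1$, or $\dim P=2$ and $q$ has order $3$.
\end{proposition}

\begin{proposition}\label{rank2}
Let $X,Y$ be simple objects of degrees $f,g$, and suppose that $\lambda:=\psi(f,g,h)\neq1$ for
some $h\in G$. If $\dim B(X\oplus Y)<\infty$, then $\lambda=-1$ and the set of eigenvalues of
$M_{X,Y}$ is $\{1,-1\}$. In particular $M_{X,Y}^2=\id$.
\end{proposition}

\begin{proof}
Let $n\ge2$ be the order of $\lambda$, and let $\Sigma$ be the set of eigenvalues of
$M=M_{X,Y}=g_X\otimes f_Y$. By Lemma \ref{alternating}(2) we have
$M(h_X\otimes\id)=\lambda\,(h_X\otimes\id)M$. Therefore $\lambda\Sigma=\Sigma$.

For $\mu\in\Sigma$, the eigenspace $P_\mu$ is a subobject of degree $fg$. The actions of $g$ and
$h$ on $P_\mu$ commute up to the factor $\psi(fg,g,h)=\lambda$. Taking determinants, we see that
$n$ divides $\dim P_\mu$.

Since $f_X$ and $g_Y$ are scalars, \eqref{action} gives $(fg)_{X\otimes Y}=\kappa M$ for some
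$\kappa\in\kk^*$. So $fg$ acts on $P_\mu$ as the scalar $\kappa\mu$. If $\mu\neq1$, then
$B(P_\mu)$ is finite dimensional by Corollary \ref{fusion}. Proposition \ref{rank1} now shows
that every $\mu\in\Sigma\setminus\{1\}$ satisfies
\begin{equation}\label{constraint}
\kappa\mu=-1,\qquad\text{or}\qquad n=2\ \text{ and }\ \kappa\mu\text{ has order }3 .
\end{equation}
If $n\ge3$, then \eqref{constraint} gives $|\Sigma|\le2$, whereas $\lambda\Sigma=\Sigma$ gives
$|\Sigma|\ge n$. Hence $\lambda=-1$ and $\Sigma=-\Sigma$. If $\Sigma$ contained some
$\mu\neq\pm1$, then each of $\kappa\mu$ and $-\kappa\mu$ would have order $2$ or $3$, which is
impossible. Thus $\Sigma=\{1,-1\}$, and $M^2=\id$ because $M$ is diagonalizable.
\end{proof}

\subsection{Nichols algebras of rank $3$}

\begin{proposition}\label{rank3}
Let $X,Y,Z$ be simple objects of degrees $f,g,h$ with $\psi(f,g,h)\neq1$. Then
$\dim B(X\oplus Y\oplus Z)=\infty$.
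\end{proposition}

\begin{proof}
Suppose not. Then Proposition \ref{rank2} applies to any two of $X,Y,Z$. In particular
$\psi(f,g,h)=-1$, and the operators
\[
M_{13}=h_X\otimes\id_Y\otimes f_Z,\qquad M_{23}=\id_X\otimes h_Y\otimes g_Z
\]
on the vector space $X\otimes Y\otimes Z$ satisfy $M_{13}^2=M_{23}^2=\id$. They anticommute,
since $f_Zg_Z=\psi(h,f,g)\,g_Zf_Z=-g_Zf_Z$. By \eqref{double} and \eqref{action},
\[
M_{X\otimes Y,Z}=h_{X\otimes Y}\otimes(fg)_Z
=\bigl(\widetilde\Phi_h(f,g)\,h_X\otimes h_Y\bigr)\otimes
 \bigl(\widetilde\Phi_h(f,g)^{-1}f_Zg_Z\bigr)=M_{13}M_{23}.
\]
Consequently
\begin{equation}\label{minus}
M_{X\otimes Y,Z}^2=-\id .
\end{equation}

On the other hand, $-1$ is an eigenvalue of $M_{X,Y}$. Choose a simple subobject $Q$ of the
corresponding eigenspace. By Corollary \ref{fusion}, $B(Q\oplus Z)$ is finite dimensional. The
degree of $Q$ is $fg$, and $\psi(fg,h,f)=\psi(g,h,f)=-1$. So Proposition \ref{rank2} applies to
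$Q$ and $Z$, and gives $M_{Q,Z}^2=\id$. Since $M_{Q,Z}$ is the restriction of $M_{X\otimes Y,Z}$
to $Q\otimes Z\neq0$, this contradicts \eqref{minus}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems \ref{standard} and \ref{main}]
Let $\dim B(V)<\infty$. Suppose that $V_f,V_g,V_h$ are nonzero and $\psi(f,g,h)\neq1$. Then
$f,g,h$ are distinct, so $V$ contains a direct sum of three simple objects of these degrees.
This contradicts Proposition \ref{rank3}. By multiplicativity, $\psi$ is therefore trivial on
$G_V\times G_V\times G_V$. By Lemma \ref{alternating}(2), the elements of $G_V$ act on each $V_f$
by commuting diagonalizable operators. Hence $V$ has a standard basis. If $G_V=G$, then each
vector of this basis spans a subobject, so $V$ is of diagonal type.
\end{proof}

\section{The proof of Proposition \ref{rank1}}

In each case to be excluded we find a line with trivial braiding to which
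Lemma \ref{subquotient} applies. The square and the commutator used in Step 4 also appear in
\cite[Section 4.1]{AAH}. We write $(n)_q=1+q+\dots+q^{n-1}$, and $\binom nm_q$ for the Gaussian
binomial coefficient, which is $0$ for $m>n$.

\medskip
\noindent{\bf Step 1.} \emph{Passage to shuffles.}
A generator of the braid group acts on $P^{\otimes n}$ by $c_{P,P}$ in two adjacent places,
conjugated by an associativity constraint. That constraint is a scalar, so it cancels. The
quantum symmetrizers of $P$ are thus those of the ordinary braided vector space with braiding
$x\otimes y\mapsto q\,y\otimes x$. Hence the Nichols algebra $R$ of the latter is finite
dimensional.

Fix a basis $z,x,\dots$ of $P$, whose elements we call letters. By \cite{Ro}, $R$ is the
subalgebra generated by the letters in the quantum shuffle algebra. This algebra has the words as
a basis, and its coproduct is deconcatenation. The product $v*w$ is the sum of all shuffles of
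the words $v$ and $w$, where a shuffle carries a factor $q$ for each pair consisting of a letter
of $w$ placed before a letter of $v$.

The $n$-th power of $x$ in $R$ is $(1)_q(2)_q\cdots(n)_q$ times the word $x^n$. It vanishes for
large $n$, so $q$ has finite order $N\ge2$. We must exclude the case $N=3$, $\dim P\ge3$, and the
case $N\ge4$.

\medskip
\noindent{\bf Step 2.} \emph{A criterion.}
Assign integer weights to the letters. Call a nonempty word \emph{positive} if its total weight
is $0$ and all its nonempty proper initial segments have positive weight. We claim:
\begin{itemize}
\item[$(*)$] If $q^{n^2}=1$, then $R$ contains no nonzero linear combination $u$ of positive
words of length $n$.
\end{itemize}
Indeed, $R$ is a bialgebra in the untwisted Yetter-Drinfeld category of a cyclic group
$\langle\gamma\rangle$ of order $N$, where $P$ has degree $\gamma$ and $\gamma_P=q$. It is graded
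by length and weight. The line $\kk u$ would be a subobject of $R^n_0$ satisfying
\eqref{primitive}, with braiding $q^{n^2}=1$. Its Nichols algebra would be a polynomial ring,
contrary to Lemma \ref{subquotient}.

To obtain elements of $R$, consider the words $y_i=zx^i$. Inserting $x$ after the first $k$
letters of $y_i$, we get
\[
y_i*x-q^{i+1}x*y_i=\sum_{k=1}^{i+1}\bigl(q^{i+1-k}-q^{i+1+k}\bigr)y_{i+1}
=(i+1)_q\,(1-q^{i+2})\,y_{i+1},
\]
as the terms with $k=0$ cancel. By induction, $y_0,\dots,y_{N-2}\in R$.

\medskip
\noindent{\bf Step 3.} \emph{The case $N=3$, $\dim P\ge3$.}
Let $x'$ be a third letter. Give $z$ the weight $2$ and all other letters the weight $-1$. Then
\[
u=y_1*x'-q^2x'*y_1=(1-q)(zxx'-zx'x)
\]
contradicts $(*)$.

\medskip
\noindent{\bf Step 4.} \emph{The case $N\ge4$.}
Give $z$ the weight $N-2$ and all other letters the weight $-2$. The word
$w_k=zx^kzx^{N-2-k}$ has length $N$, and it is positive when $2k<N-2$. Let $i+j=N-2$. A shuffle
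of $y_i$ and $y_j$ begins with $zx^k$ from one factor, continues with the $z$ of the other, and
ends with a shuffle of the remaining letters $x$. Since $x^a*x^b=\binom{a+b}{a}_qx^{a+b}$, we
obtain
\begin{equation}\label{product}
y_i*y_j=\sum_{k=0}^{\max(i,j)}
\left(q^{i-k}\binom{N-2-k}{j}_q+q^{(i+1)(k+1)}\binom{N-2-k}{i}_q\right)w_k .
\end{equation}
The coefficient of $w_0$ is $q^i(1+q)\binom{N-2}{i}_q$, which is nonzero.

Suppose that $N=2r+2$. Then $q^{r+1}=-1$, so $q^{(r+1)^2}=\pm1$. If the sign is $+$, then the
positive word $u=y_r$ of length $r+1$ contradicts $(*)$. If the sign is $-$, take $u=y_r*y_r$,
which is nonzero. By \eqref{product}, the coefficient of $w_r$ in $u$ is $1+q^{(r+1)^2}=0$. So $u$
is a combination of the positive words $w_0,\dots,w_{r-1}$, which contradicts $(*)$.

Suppose finally that $N=2r+3$. Put $e=(r+1)(r+2)$ and
\[
u=y_r*y_{r+1}-q^{e}\,y_{r+1}*y_r .
\]
By \eqref{product}, the word $w_{r+1}$ has coefficient $q^e$ in $y_r*y_{r+1}$ and coefficient $1$
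in $y_{r+1}*y_r$. So $u$ is a combination of the positive words $w_0,\dots,w_r$. The coefficient
of $w_0$ in $u$ is
\[
q^r(1+q)\binom{N-2}{r}_q\,(1-q^{e+1}).
\]
Now $4(e+1)=N^2+3$, so $(q^{e+1})^4=q^3\neq1$. Hence $u\neq0$, which contradicts $(*)$.
This proves Proposition \ref{rank1}. \qed

\section{Finite quasi-quantum groups over abelian groups}

We recall from \cite[Section 5]{HLYY2} how the structure of pointed coquasi-Hopf algebras follows.
Nothing in this deduction is new, and unlike the preceding sections it relies on the theory of
diagonal type. The result needed is \cite[Proposition 5.1]{HLYY1}: a finite-dimensional connected
coradically graded Hopf algebra of diagonal type in a twisted Yetter-Drinfeld category over a
finite abelian group is the Nichols algebra of its component of degree one.

\begin{corollary}[\cite{HLYY2}]
Let $H$ be a finite-dimensional pointed coquasi-Hopf algebra with coradical $(\kk G,\Phi)$. Then
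$\gr H\cong B(V)\#\kk G$ for some $V\in\YD$ having a standard basis.
\end{corollary}

\begin{proof}
Write $\gr H\cong R\#\kk G$, where $R=\bigoplus_nR[n]$ is the coinvariant subalgebra, and put
$V=R[1]$. As $R$ is connected and coradically graded, the subalgebra generated by $V$ is $B(V)$,
and the iterated coproduct embeds $R[n]$ in $V^{\otimes n}$. The first fact lets us apply
Theorem \ref{standard} to $V$. By the second, $R$ is a Hopf algebra in the twisted
Yetter-Drinfeld category of $G_V$. All objects of that category are of diagonal type, because
$\psi$ is trivial on $G_V$. Hence $R=B(V)$ by the result just quoted.
\end{proof}

In particular $H$ is generated by group-like and skew-primitive elements. As explained in
\cite[Theorem 5.5]{HLYY2}, this gives the generation conjecture of \cite{EGNO} for pointed finite
tensor categories whose group of simple objects is abelian.

\end{document}
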